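\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Conjugator length in Grigorchuk's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugacy in the first Grigorchuk group can be decided in linear time, and
the conjugator length function of the group is known to have a polynomial
upper bound. We prove that this function is superquadratic and subcubic: it
lies between $n^{2.172}$ and $n^{2.546}$. In particular it is not equivalent
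to a polynomial, and no algorithm can write down conjugators in quadratic
time. Both bounds come from comparing the length of an element with the
lengths of its sections along an orbit in the binary tree.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20E08

\noindent\emph{Key words and phrases:} Grigorchuk group, branch groups,
conjugator length
\end{abstract}

\maketitle

\section{Introduction}

To decide that two elements of a group are conjugate is one task, and to
exhibit a conjugator is another. The size of the answer to the second is
measured by the \emph{conjugator length function}. For a finitely generated
group $G$ with word length $|\cdot|$, one defines $\CL_G(n)$ to be the
maximum, over conjugate pairs $u,v$ with $|u|,|v|\le n$, of the least length
of an element $x$ with $x^{-1}ux=v$. This function is at most linear for
mapping class groups \cite{Tao} and is quadratic for Thompson's group $F$
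\cite{BM}. Groups constructed for the purpose exhibit a much wider range of
behaviour \cite{DV,GiWa,GMO,Van}, but for many of the standard examples in
the subject little is known. Bridson, Riley and Sale survey the field in
\cite{BRS}.

This article concerns the first Grigorchuk group \cite{Gri}, which we denote
by $G$ from now on. Its conjugacy problem was solved by Leonov \cite{Leo} and
Rozhkov \cite{Roz}; see also \cite{GrWi}. Lysenok, Myasnikov and Ushakov
\cite{LMU} gave a polynomial-time algorithm, and Modi, Seedhom and Ushakov
\cite{MSU} gave one that runs in linear time. For \emph{finding} a
conjugator, the authors of \cite{MSU} obtained only a polynomial bound, both
on the time required and on the length of the output. Their recursion allows
lengths to quadruple at each level, and the resulting degree is much larger
than the one below. As far as we know, no superlinear lower bound has been
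established, so it has remained possible that $\CL_G$ is linear and that
searching is as fast as deciding. We shall see that neither is the case.

Let $\lambda=2.467\ldots$ and $\Lambda=47.151\ldots$ be the positive roots of
$x^3-x^2-2x-4$ and $x^3-45x^2-96x-256$, respectively, and put
\[
\alpha_-=\frac{\log\Lambda}{\log(\Lambda/8)}=2.1722\ldots,\qquad
\alpha_+=\frac{5\log\lambda}{\log(\Lambda/8)}=2.545\ldots .
\]

\begin{theorem}\label{t:main}
The conjugator length function of the first Grigorchuk group satisfies
\[
n^{\beta}\preceq \CL_G(n)\preceq n^{\alpha_+}
\qquad\text{for every }\beta<\alpha_- .
\]
\end{theorem}

It follows that $\CL_G(n)$ is not equivalent to $n^d$ for any integer $d$.
It also follows that an algorithm which outputs conjugators as words in the
generators cannot run in time $O(n^{2.17})$, even though the existence of a
conjugator can be tested in time $O(n)$. The theorem falls short of
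determining $\CL_G$ exactly: we do not know whether
$\log\CL_G(n)/\log n$ converges, or where in $[\alpha_-,\alpha_+]$ its limit
points lie.

\bigskip

\noindent\textbf{An outline of the proof.}
The group $G$ acts on the rooted binary tree. Suppose that a vertex $p$ has an
orbit of length $N$ under $u\in G$. Then $u^N$ acts on the subtree below $p$
as an element of $G$, which we call the return element of $u$ at $p$. A
conjugacy between $u$ and $v$ induces conjugacies between their return
elements. Our argument exploits an asymmetry in this reduction. A return
element is a \emph{product} of $N$ sections of $u$, so its letters can be
shared out among the vertices of the orbit. A conjugator has to do its whole
job at \emph{each} of those vertices.

To make this quantitative we use an orbit $O$ of length $8$ on level $5$, and
its powers $O^k$ on level $5k$. In Section~\ref{s:weights} we show, using
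weighted word lengths, that an element whose sections along $O^k$ all have
length at least $\ell$ must itself have length at least about $\Lambda^k\ell$.
In Section~\ref{s:prescribed} we prove a converse: arbitrary sections of
length at most $\ell$, taken from a suitable subgroup of finite index, can be
installed along $O^k$ at a cost of $O(\Lambda^k\ell)$. It is essential that
the implied constant does not depend on $k$. In Section~\ref{s:lifts} we use
these estimates to lift a conjugate pair through $5k$ levels. Lifting
multiplies the lengths of the two elements by about $(\Lambda/8)^k$ and the
length of a shortest conjugator by about $\Lambda^k$, and iteration gives the
lower bound.

For the upper bound we show in Section~\ref{s:return} that, along any ray in
the tree, return elements shrink on average by a factor of at least
$\Lambda/8$ every five levels. So if $|u|,|v|\le n$, then their return
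elements are bounded on a level $D\approx5\log n/\log(\Lambda/8)$. In
Section~\ref{s:proof} we deduce that there is a conjugator with bounded
sections on that level. By Section~\ref{s:prescribed}, its length is
$O(\lambda^D)$.

\section{Preliminaries}

As usual, $f\preceq g$ means that there is a constant $C>0$ with
$f(n)\le Cg(Cn+C)+C$ for all $n$, and $f$ and $g$ are \emph{equivalent} if
$f\preceq g\preceq f$. We write $u^x=x^{-1}ux$. The letter $C$ stands for a
constant that may change from line to line.

The vertices of the binary tree $T$ are the finite words over $\{0,1\}$, and
those of length $m$ form \emph{level} $m$. Automorphisms act on the right.
The \emph{section} $g_p$ of $g\in\Aut T$ at a vertex $p$ is defined by
$(pq)^g=p^gq^{g_p}$, so that $(gh)_p=g_ph_{p^g}$. Let $a$ be the automorphism
that changes the first letter of each non-empty word. Every automorphism has
the form $(g_0,g_1)$ or $(g_0,g_1)a$, and in the second case we call it
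\emph{active}. The group $G$ is generated by $a$ and
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b),
\]
and $|\cdot|$ will refer to these four generators. We shall use the following
standard facts, for which see \cite[Chapter VIII]{dlH}.
\begin{itemize}
\item $G$ is an infinite torsion group that acts transitively on each level.
The generators are involutions, $\{1,b,c,d\}$ is a subgroup, and
$\langle a,d\rangle$ is dihedral of order $8$. The abelianisation of $G$ is
$(\Z/2)^3$, with basis the images of $a,b,c$.
\item The normal closure $K$ of $abab=(ca,ac)$ has finite index in $G$, and
$(y,1),(1,y)\in K$ for all $y\in K$.
\end{itemize}
Note that $b$ is central modulo $K$. Let $L=[K,K]$. As $K/L$ is a finitely
generated abelian torsion group, $L$ is a normal subgroup of finite index in
$G$.

A word is \emph{reduced} if its letters alternate between $a$ and
$\{b,c,d\}$. From any word for $g$ one reads off words for $g_0$ and $g_1$ as
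follows. Each letter $b$, $c$ or $d$ contributes $c$, $d$ or $b$,
respectively, to one of the two sections. To the other section it contributes
$a$, $a$ or nothing, respectively. Applying this to a geodesic word, we get
\begin{equation}\label{e:half}
|g_i|\le (|g|+1)/2\qquad(i=0,1).
\end{equation}

We write $y@p$ for the automorphism that acts as $y$ below the vertex $p$ and
is trivial elsewhere. If $\Omega$ is a subset of a level, then
$y@\Omega=\prod_{p\in\Omega}y@p$. The map $y\mapsto y@p$ is a homomorphism
from $K$ to $K$, so it also sends $L$ into $L$.

If the orbit of $p$ under $u$ has length $N$, the \emph{return element} of
$u$ at $p$ is
\[
u[p]=(u^N)_p .
\]
We have $u[pq]=(u[p])[q]$. For $i=0,1$, if $u$ is inactive then $u[i]=u_i$,
and if $u$ is active then $u[i]=u_iu_{1-i}$. The next lemma is the usual
description of conjugacy in a wreath product.

\begin{lemma}\label{l:wreath}
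Let $u,v,x\in\Aut T$, and suppose that $ux$ and $xv$ agree on level $m$.
Choose one vertex in each orbit of $u$ on that level. Then $ux=xv$ if and
only if, for each chosen vertex $p$, with orbit of length $N$ say,
\[
u[p]\,x_p=x_p\,v[p^x]\qquad\text{and}\qquad
x_{p^{u^i}}=\big((u^i)_p\big)^{-1}x_p\,(v^i)_{p^x}\quad(0\le i<N).
\]
\end{lemma}

\begin{proof}
If $ux=xv$, take the sections of $u^ix=xv^i$ at $p$. Conversely, the first
equation says that the second also holds for $i=N$. Comparing the cases $i$
and $i+1$ of the second equation then gives $(ux)_q=(xv)_q$ for $q=p^{u^i}$.
\end{proof}

\section{Weighted lengths}\label{s:weights}

The weighted word lengths that we use originate in Bartholdi's work on the
growth of $G$ \cite{Bar}. In our version the letter $a$ has no weight, and
the weights of the other letters vary from level to level.

A \emph{weight} is a triple $w=(w_b,w_c,w_d)$ of positive numbers, each at
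most the sum of the other two. The weight of a word is the sum of the weights
of its letters from $\{b,c,d\}$, and $\|g\|_w$ is the least weight of a word
representing $g$. This minimum is attained by a reduced word. The function
$\|\cdot\|_w$ is subadditive, is invariant under inversion, increases with
$w$, and satisfies
\[
\|g\|_w\le(\max w)\,|g|\qquad\text{and}\qquad |g|\le 2\|g\|_w/(\min w)+1 .
\]
Define
\[
Pw=(w_b+w_c+w_d,\ 2w_b,\ 2w_c),\qquad
Sw=(w_d+m,\ w_b+m,\ w_c+m),
\]
where $m=\min\{w_b,w_c\}$. The first estimate in the following lemma is a
form of the inequality in \cite{Bar}.

\begin{lemma}\label{l:down}
If $w$ is a weight, then so are $Pw$ and $Sw$. There is a constant $C=C(w)$
such that for all $g\in G$ and $i=0,1$,
\[
\tfrac12\big(\|g_0\|_{Pw}+\|g_1\|_{Pw}\big)\le\|g\|_w+C
\qquad\text{and}\qquad
\|g_i\|_{Sw}\le\|g\|_w+C .
\]
\end{lemma}

\begin{proof}
Let $\tau_a,\tau_b,\tau_c,\tau_d$ be non-negative numbers, with each of the
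last three at most the sum of the other two. Define the \emph{cost} of a word
by charging $\tau_s$ for each letter $s$, and suppose that the entries of
$w'=(\tau_a+\tau_b,\tau_a+\tau_c,\tau_a+\tau_d)$ are positive. Then $w'$ is a
weight. Reducing a word does not increase its cost, and in a reduced word the
letters from $\{b,c,d\}$ outnumber the letters $a$ by at most one. So if $h$
is represented by a word of cost $t$, then $\|h\|_{w'}\le t+\tau_a$.

Take a word of weight $\|g\|_w$ representing $g$, and read off words for
$g_0$ and $g_1$. With
\[
\tau_a=w_b+w_c-w_d,\quad \tau_b=2w_d,\quad
\tau_c=w_b-w_c+w_d,\quad \tau_d=w_c-w_b+w_d,
\]
we have $w'=Pw$, and each letter $s\in\{b,c,d\}$ contributes exactly $2w_s$
to the combined cost of the two words. With
$(\tau_a,\tau_b,\tau_c,\tau_d)=(m,w_d,w_b,w_c)$ we have $w'=Sw$, and $s$
contributes at most $w_s$ to the cost of either word.
\end{proof}

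Both estimates are sharp. To see this, consider the endomorphisms of $K$
given by
\[
\sigma(y)=(1,y)\qquad\text{and}\qquad\zeta(y)=(y^a,y).
\]
They are induced by substitutions due to Lysenok \cite{Lys} and to Bartholdi
and Erschler \cite{BE}, respectively.

\begin{lemma}\label{l:up}
For each weight $w$ there is a constant $C$ such that, for all $y\in K$, we
have $\|\zeta(y)\|_w\le\|y\|_{Pw}+C$ and, provided that $w_c\le w_b$, also
$\|\sigma(y)\|_w\le\|y\|_{Sw}+C$.
\end{lemma}

\begin{proof}
Take a reduced word for $y$ of least $Sw$-weight and substitute
\[
a\mapsto aca=(d,a),\qquad b\mapsto d,\qquad c\mapsto b,\qquad d\mapsto c .
\]
If $w_c\le w_b$, the new word has $w$-weight at most $\|y\|_{Sw}+w_c$. It
represents $(\gamma,y)$ for some $\gamma$ in the finite group
$\langle a,d\rangle$. So it differs from $\sigma(y)$ by one of finitely many
elements of $G$.

For $\zeta$, note that $\zeta(y^a)=\zeta(y)^a$. Replacing $y$ by $y^a$ if
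necessary, we may assume that $y$ has a word of least $Pw$-weight of the form
$as_1\cdots as_ra^{\epsilon}$, with $s_i\in\{b,c,d\}$ and
$\epsilon\in\{0,1\}$. The involution $e=(a,a)a\in\Aut T$ commutes with
$(g^a,g)$ for all $g$, and a direct calculation gives
\[
W_b:=abadac=(ba,ab)\,e,\quad W_c:=abab=(ca,ac),\quad W_d:=acac=(da,ad).
\]
The word $W=W_{s_1}\cdots W_{s_r}$ has $w$-weight $\|y\|_{Pw}$. Moreover
$W^{-1}\zeta(y)$ is an element of $G$ of the form $e^j(a,a)^\epsilon$, and
there are only finitely many of these.
\end{proof}

Two weights will play a special role. The first is $(1,2/\lambda,4/\lambda^2)$,
which is an eigenvector of $P$ with eigenvalue $\lambda$. For the second,
observe that $(Pw)_c\le(Pw)_b$ for every weight $w$. Hence $SP$ is linear on
weights, and in column notation
\[
SPSP^2w=\begin{pmatrix}22&14&10\\27&15&13\\24&8&8\end{pmatrix}w .
\]
This matrix has characteristic polynomial $x^3-45x^2-96x-256$. Its positive
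eigenvector
\[
\omega=(1,\ 1.1856\ldots,\ 0.8552\ldots)
\]
is a weight, and $SPSP^2\omega=\Lambda\omega$.

For a subset $\Omega$ of a level, put $\sigma\Omega=1\Omega$ and, if the
level is positive, $\zeta\Omega=0\Omega^a\cup1\Omega$. Then
$\sigma(y@\Omega)=y@\sigma\Omega$ and $\zeta(y@\Omega)=y@\zeta\Omega$. The
composite $\Delta=\zeta\circ\zeta\circ\sigma\circ\zeta\circ\sigma$ sends
$\Omega$ to the set of concatenations $O\Omega$, where
\[
O=\{00100,\ 00111,\ 01000,\ 01011,\ 10000,\ 10011,\ 11100,\ 11111\}.
\]
In particular $\Delta^k(y)=y@O^k$.

\begin{proposition}\label{p:rates}
\begin{enumerate}
\item For each $y\in K$ there is a constant $C_y$ such that, for all $k$,
\[
\big|y@\{0,1\}^k\big|\le C_y\lambda^k\qquad\text{and}\qquad
\big|y@O^k\big|\le C_y\Lambda^k .
\]
\item There is a constant $C_1\ge0$ such that, for all $g\in G$ and all $k$,
\[
\|g\|_\omega\ge\Lambda^k\Big(\min_{p\in O^k}\|g_p\|_\omega-C_1\Big).
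\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$ we have $y@\{0,1\}^k=\zeta^{k-1}((y,y))$. So the first estimate
in (1) follows by iterating Lemma~\ref{l:up} with the eigenvector of $P$.
Five applications of the same lemma give
$\|\Delta(y)\|_\omega\le\Lambda\|y\|_\omega+C$ for all $y\in K$, and
iterating this gives the second estimate.

For (2), consider the subtree spanned by $O$ and the root. Its vertices on
levels $0,1,2,3,4$ have $2,2,1,2,1$ children, respectively. Apply the first
estimate of Lemma~\ref{l:down} at the vertices with two children and the
second at those with one. This gives
\[
\|g\|_\omega\ge\min_{p\in O}\|g_p\|_{SPSP^2\omega}-C
=\Lambda\min_{p\in O}\|g_p\|_\omega-C .
\]
With $C_1=C/(\Lambda-1)$ this reads
$\|g\|_\omega-C_1\ge\Lambda\min_{p\in O}(\|g_p\|_\omega-C_1)$, which can be
iterated.
\end{proof}

\section{Elements with prescribed sections}\label{s:prescribed}

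Proposition~\ref{p:rates}(1) tells us the cost of placing the \emph{same}
element at every vertex of $\{0,1\}^k$ or $O^k$. We now show that placing
different elements at different vertices is no more expensive, up to a
constant factor. The idea is to use a commutator as a switch. This device is
familiar from Barrington's theorem \cite{Barr}, and commutators were used to
bound the diameters of finite quotients of $G$ by Bradford \cite{Bra}.

Fix a finite symmetric generating set $Y$ for $L$ that consists of
commutators of elements of $K$. Since $L$ has finite index in $G$, each
$y\in L$ is a product of at most $C|y|$ elements of $Y$. Since $L$ is a
non-trivial normal subgroup and $G$ is transitive on levels, there is a level
on which $L$ fixes no vertex. Thus every sufficiently deep vertex is moved by
some element of $Y$.

\begin{proposition}\label{p:prescribed}
Let $(\Omega,\rho)$ be either $(\{0,1\},\lambda)$ or $(O,\Lambda)$. There is
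a constant $C$ such that, for all $k$ and all families
$(y_p)_{p\in\Omega^k}$ of elements of $L$,
\[
\Big|\prod_{p\in\Omega^k}y_p@p\Big|\le C\rho^k\max_p|y_p| .
\]
\end{proposition}

\begin{proof}
Let $F(k)$ be the greatest length of such a product when every $y_p$ lies in
$Y\cup\{1\}$. A general product is a product of at most $C\max_p|y_p|$ of
these special ones, so it suffices to prove that $F(k)\le C\rho^k$.

In both cases $|\Omega|<\rho$. We can therefore fix $j$ so large that
\[
4\,|Y|\,|\Omega|^j\le\rho^j/2
\]
and every vertex of $\Omega^j$ is moved by some element of $Y$. Let $k\ge j$
and suppose that every $y_p$ lies in $Y\cup\{1\}$. For $q\in\Omega^j$ and
$s\in Y$, put
\[
\Sigma_{q,s}=\{p\in\Omega^{k-j}: y_{pq}=s\}.
\]
The element that we must estimate is the product of the $|Y|\,|\Omega|^j$
elements $(s@q)@\Sigma_{q,s}$.

Fix $q$ and $s$. Write $s=[s',s'']$ with $s',s''\in K$, choose $z\in Y$ that
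moves $q$, and put
\[
A'=(s'@q)@\Omega^{k-j},\qquad A''=(s''@q)@\Omega^{k-j},\qquad
X=z@(\Omega^{k-j}\smallsetminus\Sigma_{q,s}).
\]
We claim that
\[
(s@q)@\Sigma_{q,s}=[A',X^{-1}A''X].
\]
Indeed, at $p\in\Sigma_{q,s}$ the section of the right-hand side is
$[s'@q,s''@q]=s@q$. At any other $p\in\Omega^{k-j}$ it is the commutator of
an element supported below $q$ with one supported below $q^z\ne q$, and so it
is trivial. Away from $\Omega^{k-j}$ both sides are trivial.

There are only finitely many elements $s'@q$ and $s''@q$, so
Proposition~\ref{p:rates}(1) gives $|A'|,|A''|\le C\rho^k$ with $C$
independent of $k$. Also $|X|\le F(k-j)$. Therefore
\[
F(k)\le |Y|\,|\Omega|^j\big(4F(k-j)+4C\rho^k\big)
\le\tfrac12\rho^jF(k-j)+C'\rho^k ,
\]
with $C'$ independent of $k$. It follows that $F(k)/\rho^k$ is bounded.
\end{proof}

\begin{corollary}\label{c:level}
There is a constant $C$ such that if $x\in G$ and all sections of $x$ on
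level $D$ have length at most $\ell$, then $|x|\le C\lambda^D(\ell+1)$.
\end{corollary}

\begin{proof}
Fix a transversal for $L$ in $G$. For each vertex $p$, let $r_p$ be the
representative of the coset $Lx_p$. Let $x^{(k)}$ be the automorphism that
agrees with $x$ on level $k$ and has section $r_p$ at each vertex $p$ of that
level.

If $x_p=(x_{p0},x_{p1})a^\epsilon$, put $\hat r_p=(r_{p0},r_{p1})a^\epsilon$.
Then $\hat r_p\in Lx_p=Lr_p$. So $\hat r_pr_p^{-1}$ belongs to a fixed finite
subset of $L$. Now
\[
x^{(k+1)}(x^{(k)})^{-1}=\prod_{p\in\{0,1\}^k}(\hat r_pr_p^{-1})@p,
\qquad
x\,(x^{(D)})^{-1}=\prod_{p\in\{0,1\}^D}(x_pr_p^{-1})@p .
\]
By Proposition~\ref{p:prescribed}, these elements have length at most
$C\lambda^k$ and $C\lambda^D(\ell+1)$, respectively. Since $x^{(0)}$ lies in
the transversal, summing over $k<D$ completes the proof.
\end{proof}

\section{Lifting pairs of conjugates}\label{s:lifts}

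We begin by showing that $O^k$ really is an orbit.

\begin{lemma}\label{l:orbit}
For every $k\ge0$ there exists $h\in Kac$ such that $O^k$ is an orbit of $h$
and $h[1^{5k}]=ac$.
\end{lemma}

\begin{proof}
For $k=0$ take $h=ac$. Given $h=h^{(0)}$ for some $k$, define in turn
\[
\begin{array}{ll}
h^{(1)}=(ca,\ h^{(0)}) &\in K,\\[2pt]
h^{(2)}=(da,\ h^{(1)}ad)\,a &\in Kdad,\\[2pt]
h^{(3)}=(aca,\ h^{(2)}) &\in Kb,\\[2pt]
h^{(4)}=(da,\ h^{(3)}ad)\,a &\in Kad,\\[2pt]
h^{(5)}=(ah^{(4)},\ a)\,a &\in Kac .
\end{array}
\]
Each membership follows from the one before it. To see this, recall that
$(y,y')\in K$ for $y,y'\in K$, and that $acaca\equiv adada=dad$ modulo $K$.
The five lines then use, respectively, the identities
\begin{gather*}
(ca,ac)=abab,\qquad (da,ad)a=acaca,\qquad (aca,dad)=cabac,\\
(da,bad)a=d\cdot acaca,\qquad (d,a)a=ac .
\end{gather*}

In each line $h^{(i)}[1]=h^{(i-1)}$. So if $\Omega$ is an orbit of
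$h^{(i-1)}$, then $1\Omega$ is contained in a single orbit of $h^{(i)}$. For
$i=1,3$ that orbit is $1\Omega=\sigma\Omega$. For $i=5$ it is
$0\Omega^a\cup1\Omega=\zeta\Omega$. For $i=2,4$ it is
$0\Omega^{ad}\cup1\Omega$. In these two cases the orbit $\Omega$ that
concerns us was produced by $\sigma$, so it lies below the vertex $1$. Then
$d$ fixes $\Omega^a$ pointwise, and we obtain $\zeta\Omega$ again.

Thus $\Delta O^k=O^{k+1}$ is an orbit of $h^{(5)}$, and
$h^{(5)}[1^{5k+5}]=h[1^{5k}]=ac$.
\end{proof}

For each $k\ge1$ we fix such an element $h$, and we put
\[
N=8^k,\qquad o=1^{5k},\qquad p_i=o^{h^i},\qquad \gamma_i=(h^i)_o
\qquad(0\le i\le N).
\]
So $\gamma_0=1$ and $\gamma_N=ac$. Let $M_k$ be the greatest order of a
return element of $h$ at a vertex of level $5k$ outside $O^k$.

\begin{definition}\label{d:lift}
Let $u\in Kac$. A \emph{$k$-lift} of $u$ is an element of the form
\[
U=\Big(\prod_{i=0}^{N-1}y_i^{\gamma_i}@p_i\Big)\,h,
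\qquad\text{where } y_i\in K \text{ and } y_0y_1\cdots y_{N-1}=u\,ca .
\]
We write $U_{(i)}=(U^i)_o$.
\end{definition}

A $k$-lift lies in $Kac$. It agrees with $h$ on level $5k$, and below every
vertex of that level outside $O^k$. Its section at $p_i$ is
$\gamma_i^{-1}y_i\gamma_{i+1}$, so
\begin{equation}\label{e:partial}
U_{(i)}=y_0\cdots y_{i-1}\gamma_i\qquad(0\le i\le N).
\end{equation}
In particular $U[o]=U_{(N)}=u$, and the order of $U$ is at least that of $u$.

By a \emph{good pair} we mean a pair $u,v\in Kac$ such that $v=u^x$ for some
$x\in K$. Its \emph{order} is the common order of $u$ and $v$. We write
$\kappa(u,v)$ for the least value of $\|x\|_\omega$ over \emph{all} $x\in G$
with $u^x=v$.

\begin{lemma}\label{l:lift}
Let $u,v$ be a good pair of order greater than $M_k$, and let $U,V$ be
$k$-lifts of $u,v$. Then $U,V$ is a good pair. Suppose further that for
$0\le i<N$ each $U_{(i)}$ lies in $\langle u\rangle\mathcal B$ and each
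$V_{(i)}$ lies in $\langle v\rangle\mathcal B$, where
$\mathcal B=\{g:\|g\|_\omega\le E\}$. Then
\[
\kappa(U,V)\ge\Lambda^k\big(\kappa(u,v)-2E-C_1\big).
\]
\end{lemma}

\begin{proof}
Let $v=u^x$ with $x\in K$. By \eqref{e:partial}, each
$U_{(i)}^{-1}xV_{(i)}$ lies in $K$. So
\[
\prod_{i=0}^{N-1}\big(U_{(i)}^{-1}xV_{(i)}\big)@p_i
\]
is an element of $K$. It conjugates $U$ to $V$, by Lemma~\ref{l:wreath}.

Now let $X\in G$ be any element with $UX=XV$. The return element $V[o^X]$ is
conjugate to $U[o]=u$, so its order exceeds $M_k$. Hence $o^X\in O^k$, say
$o^X=p_j$ with $0\le j<N$. For all $i\ge0$ we have
\[
(V^i)_{p_j}=V_{(j)}^{-1}(V^{i+j})_o ,
\]
and $(V^{i+j})_o=v^tV_{(i')}$, where $i+j=tN+i'$ and $0\le i'<N$. Taking
$i=N$ gives $V[p_j]=V_{(j)}^{-1}vV_{(j)}$. So, by Lemma~\ref{l:wreath}, the
element $x'=X_oV_{(j)}^{-1}$ conjugates $u$ to $v$, and
\[
X_{p_i}=U_{(i)}^{-1}\,x'\,v^t\,V_{(i')}\qquad(0\le i<N).
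\]
Every element of $\langle u\rangle x'\langle v\rangle$ conjugates $u$ to $v$.
Therefore $\|X_{p_i}\|_\omega\ge\kappa(u,v)-2E$ for all $i$, and
Proposition~\ref{p:rates}(2) gives the required bound on $\|X\|_\omega$.
\end{proof}

We shall use two kinds of lift. The first puts all of $u$ at a single vertex.
This is wasteful, but it keeps the error $E$ bounded, and that is enough to
show that $\CL_G$ is superlinear.

\begin{lemma}\label{l:seed}
For every $R$ there exist $n\ge R$ and a good pair $u,v$ of order greater
than $R$ such that $|u|,|v|\le n$ and $\kappa(u,v)\ge Rn$.
\end{lemma}

\begin{proof}
Consider the $1$-lift of $u$ with $y_0=u\,ca$ and all other $y_i$ trivial.
It is $U=\sigma^5(u\,ca)\,h$. Let $\mathbf 1=(1,1,1)$. Since
$S\mathbf 1=2\cdot\mathbf 1$, Lemma~\ref{l:up} gives
\[
\|U\|_{\mathbf 1}\le32\|u\|_{\mathbf 1}+C .
\]
By \eqref{e:partial}, $U_{(i)}=u\,ca\,\gamma_i$ for $i\ge1$, so
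Lemma~\ref{l:lift} applies with $E$ an absolute constant. Thus there is a
constant $C_2$ such that, for good pairs of order greater than $M_1$,
\[
\kappa(U,V)-C_2\ge\Lambda\big(\kappa(u,v)-C_2\big).
\]

Lemma~\ref{l:orbit} provides $u\in Kac$ of order greater than
$\max\{R,M_1\}$. As $u$ is active, for $y\in K$ the section of
$u^{-1}u^{(1,y)}$ at the vertex $1$ is $y$. So $u$ has infinitely many
conjugates under $K$. Since
$\kappa(u,v)\ge(\|v\|_\omega-\|u\|_\omega)/2$, one of these conjugates $v$
has $\kappa(u,v)\ge C_2+1$.

Lifting this pair $m$ times produces a good pair, of order greater than $R$,
whose members have length $O(32^m)$ and for which $\kappa\ge\Lambda^m$. Since
$\Lambda>32$, the lemma follows on taking $m$ large.
\end{proof}

The second kind of lift spreads $u$ evenly over the orbit.

\begin{lemma}\label{l:spread}
There is a constant $B\ge1$, independent of $k$, with the following property.
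For each $k$ there exists $n_k\ge1$ such that if $n\ge n_k$, then every
$u\in Kac$ with $|u|\le n$ has a $k$-lift $U$ with
\[
|U|\le B(\Lambda/8)^kn\qquad\text{and}\qquad
\|U_{(i)}\|_\omega\le Bn\quad(0\le i<N).
\]
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $k$, and $O_k(1)$ denotes a quantity
bounded in terms of $k$ alone.

Write $u\,ca=yr$, where $y\in L$ and $r$ lies in a fixed transversal for $L$
in $K$. Express $y$ as a word of length at most $Cn$ in $Y$. Cut this word
into $N$ consecutive, possibly empty, pieces $y'_0,\dots,y'_{N-1}$, each with
at most $Cn/N+1$ letters. Let $U$ be the $k$-lift with $y_i=y_i'$ for $i<N-1$
and $y_{N-1}=y'_{N-1}r$. Then
\[
U=\Big(\prod_{i=0}^{N-1}(y'_i)^{\gamma_i}@p_i\Big)\cdot
\big(r^{\gamma_{N-1}}@p_{N-1}\big)\cdot h .
\]
The last two factors have length $O_k(1)$. Each $(y_i')^{\gamma_i}$ lies in
$L$ and has length at most $Cn/N+O_k(1)$. So Proposition~\ref{p:prescribed}
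gives
\[
|U|\le C\Lambda^kn/8^k+O_k(1).
\]
From \eqref{e:partial} we have $\|U_{(i)}\|_\omega\le Cn+O_k(1)$. The terms
$O_k(1)$ are absorbed once $n$ is large enough.
\end{proof}

\subsection*{The lower bound in Theorem \ref{t:main}}

Take any $k$ with $8^k\ge2B$ and put $Q=B(\Lambda/8)^k$, so that
$1<Q\le\Lambda^k/2$. Apply Lemma~\ref{l:seed} with
\[
R=\max\{M_k,\ n_k,\ 4B+2C_1\}
\]
to obtain an integer $n$ and a good pair $u^{(0)},v^{(0)}$. We construct good
pairs $u^{(m)},v^{(m)}$ of order greater than $M_k$ such that
\[
|u^{(m)}|,\ |v^{(m)}|\le Q^mn\qquad\text{and}\qquad
\kappa_m:=\kappa(u^{(m)},v^{(m)})\ge(\Lambda^k/2)^mRn .
\]
Given the $m$-th pair, let the next consist of the $k$-lifts provided by
Lemma~\ref{l:spread}. These satisfy the bound on lengths. Since
$\kappa_m\ge RQ^mn$, Lemma~\ref{l:lift} gives
\[
\kappa_{m+1}\ge\Lambda^k\big(\kappa_m-2BQ^mn-C_1\big)\ge\Lambda^k\kappa_m/2,
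\]
and the induction is complete.

Because $\CL_G$ is non-decreasing, we conclude that $n^{\beta_k}\preceq\CL_G(n)$,
where
\[
\beta_k=\frac{k\log\Lambda-\log2}{k\log(\Lambda/8)+\log B}.
\]
As $k\to\infty$ we have $\beta_k\to\alpha_-$.

\section{The lengths of return elements}\label{s:return}

By Lemma~\ref{l:down}, passing from $u$ to $u[i]$ shortens inactive elements
more effectively than active ones. So we need to know how often active
elements can occur along a ray. Our analysis, which follows images in small
quotients of $G$, is in the tradition of the estimates for the orders of
elements in \cite{BS,Gri}. By the \emph{class} of an element we mean its
image in the abelianisation of $G$. The active elements are those of class
$a$, $ab$, $ac$ or $ad$.

\begin{lemma}\label{l:types}
Let $u\in G$ and $i\in\{0,1\}$.
\begin{enumerate}
\item If $u$ has class $ab$, then $u[i]$ has class $ac$. If $u$ has class
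$ac$, then $u[i]$ has class $ad$.
\item If $u$ has class $ad$, then $u[i]\in Kb$. If $u$ has class $a$, then
$u[i]\in K$.
\item If $u\in Kb$, then $u[i]$ is inactive or has class $a$. If $u\in K$,
then $u[i]$ is inactive or has class $ac$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map sending $g$ to the class of $g_0g_1$ is a homomorphism, and it takes
$a,b,c,d$ to $1,ac,ad,b$, respectively. This proves (1). It also shows that
in the two cases of (2), $u[i]$ has class $b$ and $1$, respectively.

Since $K\le[G,G]$, to finish (2) it suffices to show that if $u$ is active
and $u_0u_1$ is inactive, then $u_0u_1$ and $u_1u_0$ lie in the normal
subgroup $K\cup Kb$. Read off words for $u_0$ and $u_1$ from a word for $u$.
Working modulo $K\cup Kb$, delete each $b$ from these words and replace each
$c$ by $d$. We obtain two words in $a$ and $d$, each obtained from the other
by interchanging the two letters. Their common length is the total number of
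letters $a$ that they contain, and this is even because $u_0u_1$ is inactive.
So they represent $(ad)^j$ and $(da)^j$ for some $j\in\Z$, and these elements
are mutually inverse.

For (3), recall that $K$ is generated by conjugates of $(ca,ac)$. So the two
sections of an element of $K$ both have class $1$ or both have class $ac$.
Multiplying by $b=(a,c)$, we see that the sections of an element of $Kb$ have
classes $a$ and $c$, in some order.
\end{proof}

Let $\nu=(\Lambda/8)^{1/5}=1.4258\ldots$.

\begin{proposition}\label{p:return}
There is a constant $C$ such that if $u\in G$, and $p$ is a vertex of level
$j$ whose orbit under $u$ has length $N$, then
\[
|(u^i)_p|\le C\big(\nu^{-j}|u|+1\big)\qquad(0\le i\le N).
\]
\end{proposition}

\begin{proof}
Fix a ray $q_0,q_1,\dots$ in $T$, with $q_j$ on level $j$, and put
$u^{(j)}=u[q_j]$. The main step is to prove that
\begin{equation}\label{e:return}
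|u^{(j)}|\le C\big(\nu^{-j}|u|+1\big).
\end{equation}

Write $Z=\frac12P$. Let $T_j=Z$ if $u^{(j)}$ is active, and let $T_j=S$
otherwise. By Lemma~\ref{l:down}, for every weight $w$,
\[
\|u^{(j+1)}\|_{T_jw}\le\|u^{(j)}\|_w+C(w).
\]
We shall choose weights $w^{(j)}$ from a fixed finite set so that
\begin{equation}\label{e:step}
w^{(j+1)}\le\nu^{-1}T_jw^{(j)}
\end{equation}
in each coordinate. Then
$\|u^{(j+1)}\|_{w^{(j+1)}}\le\nu^{-1}\|u^{(j)}\|_{w^{(j)}}+C$, and
\eqref{e:return} follows.

Define three weights by
\[
\xi=\nu^{-2}Z^2\omega,\qquad \eta=\nu^{-2}ZS\xi,\qquad
\theta=(1.25,\ 1.2,\ 1.4).
\]
Since $SZSZ^2\omega=\nu^5\omega$, we have $\nu^{-1}S\eta=\omega$, and hence
\begin{equation}\label{e:cycle}
\nu^{-2}ZS\xi=\eta\qquad\text{and}\qquad\nu^{-3}Z^2S\eta=\xi .
\end{equation}
To three decimal places, $\xi=(0.911,0.748,0.492)$ and
$\eta=(1.081,0.610,0.816)$. To the same accuracy,
\begin{equation}\label{e:table}
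\begin{array}{rcll}
\nu^{-1}S\theta&=&(1.823,\ 1.718,\ 1.683)&\ge\theta,\\
\nu^{-2}S^2\xi&=&(1.345,\ 1.220,\ 1.426)&\ge\theta,\\
\nu^{-2}S^2\eta&=&(1.301,\ 1.403,\ 1.533)&\ge\theta,\\[3pt]
\nu^{-1}Z\theta&=&(1.350,\ 0.877,\ 0.842)&\ge\xi,\ \eta,\\
\nu^{-2}Z^2\theta&=&(1.076,\ 0.947,\ 0.615)&\ge\xi,\\
\nu^{-3}Z^3\theta&=&(0.925,\ 0.755,\ 0.664)&\ge\xi .
\end{array}
\end{equation}

Put $w^{(0)}=\theta$, and define $w^{(j+1)}$ by the following rules.
\begin{enumerate}
\item[(i)] Suppose that $u^{(j)}$ is active and $u^{(j+1)}$ is not. By
Lemma~\ref{l:types}, $u^{(j+1)}$ lies in $Kb$ or in $K$. Put $w^{(j+1)}=\xi$
in the first case and $w^{(j+1)}=\eta$ in the second.
\item[(ii)] Suppose that $u^{(j)}$ is inactive, and that either $j=0$ or
$u^{(j-1)}$ is inactive. Put $w^{(j+1)}=\theta$.
\item[(iii)] In all other cases, put $w^{(j+1)}=\nu^{-1}T_jw^{(j)}$.
\end{enumerate}
We must check \eqref{e:step} in the first two cases.

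In case (ii), $w^{(j)}$ is one of $\theta$, $\nu^{-1}S\xi$ and
$\nu^{-1}S\eta$. So \eqref{e:step} follows from the first three lines of
\eqref{e:table}.

In case (i), let $u^{(t)},\dots,u^{(j)}$ be the maximal run of active
elements that ends at $u^{(j)}$, and let $r=j-t+1$. Then
$\nu^{-1}T_jw^{(j)}=\nu^{-r}Z^rw^{(t)}$. By Lemma~\ref{l:types} we have
$r\le3$, and $u^{(j+1)}\in Kb$ if $r\ge2$. There are three possibilities for
$w^{(t)}$.
\begin{itemize}
\item $w^{(t)}=\theta$. Then \eqref{e:step} follows from the last three lines
of \eqref{e:table}.
\item $w^{(t)}=\nu^{-1}S\xi$ and $u^{(t-1)}\in Kb$. Then $u^{(t)}$ has class
$a$, so $r=1$ and $u^{(j+1)}\in K$. Now \eqref{e:step} is the first equation
in \eqref{e:cycle}.
\item $w^{(t)}=\nu^{-1}S\eta$ and $u^{(t-1)}\in K$. Then $u^{(t)}$ has class
$ac$, so $r=2$ and $u^{(j+1)}\in Kb$. Now \eqref{e:step} is the second
equation in \eqref{e:cycle}.
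\end{itemize}
Rule (iii) is applied at most three times in succession, so only finitely
many weights occur. This proves \eqref{e:return}.

Finally, let $N_j$ be the length of the orbit of $q_j$, and put
\[
m_j=\max_{0\le i\le N_j}|(u^i)_{q_j}|,
\]
so that $m_0=|u|$. We have $N_{j+1}\le2N_j$. So for $0\le i\le N_{j+1}$, the
element $(u^i)_{q_j}$ is either $(u^{i'})_{q_j}$ or $u^{(j)}(u^{i'})_{q_j}$,
with $0\le i'\le N_j$. By \eqref{e:half},
\[
m_{j+1}\le\big(m_j+|u^{(j)}|+1\big)/2 .
\]
Since $\nu<2$, this recurrence and \eqref{e:return} imply that
$m_j\le C(\nu^{-j}|u|+1)$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

The lower bound was established in Section~\ref{s:lifts}, so what remains is
the following proposition. As in the algorithms of \cite{Leo,LMU,MSU,Roz}, we
keep track of the cosets in which the sections of a conjugator lie. This
allows us to change those sections without leaving $G$.

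\begin{proposition}\label{p:upper}
There is a constant $C$ such that, for all $n\ge1$, if $u,v\in G$ are
conjugate and $|u|,|v|\le n$, then $v=u^{x'}$ for some $x'\in G$ with
$|x'|\le Cn^{\alpha_+}$.
\end{proposition}

\begin{proof}
Let $D$ be the least integer with $\nu^D\ge n$. By
Proposition~\ref{p:return} there is an absolute constant $C_3$ with the
following property. For every vertex $p$ of level $D$ we have
$|(u^i)_p|\le C_3$, for all $i$ from $0$ to the length of the $u$-orbit of
$p$ inclusive, and likewise for $v$. In particular, all return elements of
$u$ and $v$ on level $D$ have length at most $C_3$.

There are only finitely many triples $(f,g,Lz)$ with $f,g,z\in G$ and
$|f|,|g|\le C_3$. So there is an absolute constant $C_4$ such that whenever
the coset in such a triple contains an element conjugating $f$ to $g$, it
contains one of length at most $C_4$.

Take any $x\in G$ with $ux=xv$, and choose one vertex $p$ in each orbit of
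$u$ on level $D$. By Lemma~\ref{l:wreath}, $x_p$ conjugates $u[p]$ to
$v[p^x]$. So there exists $z(p)\in Lx_p$ that does the same and has
$|z(p)|\le C_4$. Let $x'\in\Aut T$ be the automorphism that agrees with $x$
on level $D$ and has sections
\[
x'_{p^{u^i}}=\big((u^i)_p\big)^{-1}\,z(p)\,(v^i)_{p^x}\qquad(0\le i<N),
\]
where $N$ is the length of the $u$-orbit of $p$. This is also the length of
the $v$-orbit of $p^x$. By Lemma~\ref{l:wreath}, $ux'=x'v$.

The sections of $x$ are given by the same formula with $x_p$ in place of
$z(p)$. Since $L$ is normal, it follows that $x'_q\in Lx_q$ for every $q$ on
level $D$. Hence
\[
x'x^{-1}=\prod_{q\in\{0,1\}^D}(x'_qx_q^{-1})@q\ \in\ L,
\]
and so $x'\in G$. All sections of $x'$ on level $D$ have length at most
$2C_3+C_4$. Corollary~\ref{c:level} now gives
\[
|x'|\le C\lambda^D\le C\lambda\,n^{\log\lambda/\log\nu}
=C\lambda\,n^{\alpha_+}.
\]
This proves the proposition, and with it Theorem~\ref{t:main}.
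\end{proof}

\begin{thebibliography}{LMU10}

\bibitem[Barr89]{Barr}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those
languages in $NC^1$.
\emph{J. Comput. System Sci.}, 38:150--164, 1989.

\bibitem[Bart98]{Bar}
L.~Bartholdi.
The growth of Grigorchuk's torsion group.
\emph{Internat. Math. Res. Notices}, (20):1049--1054, 1998.

\bibitem[BE12]{BE}
L.~Bartholdi and A.~Erschler.
Growth of permutational extensions.
\emph{Invent. Math.}, 189:431--455, 2012.

\bibitem[B\v{S}01]{BS}
L.~Bartholdi and Z.~\v{S}uni\'c.
On the word and period growth of some groups of tree automorphisms.
\emph{Comm. Algebra}, 29:4923--4964, 2001.

\bibitem[BM21]{BM}
J.~Belk and F.~Matucci.
Conjugator length in Thompson's groups.
arXiv:2101.10316, 2021.

\bibitem[Bra17]{Bra}
H.~Bradford.
Uniform diameter bounds in branch groups.
Preprint, 2017.

\bibitem[BRS26]{BRS}
M.~R. Bridson, T.~R. Riley, and A.~W. Sale.
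Conjugator length in finitely presented groups.
arXiv:2607.20401, 2026.

\bibitem[DV26]{DV}
J.~Der\'e and K.~Vandermeersch.
Conjugator length in nilpotent groups.
arXiv:2609.14190, 2026.

\bibitem[GW26]{GiWa}
C.~Gillis and F.~Wagner.
Conjugator length in finitely presented groups.
arXiv:2601.08053, 2026.

\bibitem[GMO26]{GMO}
G.~Goffer, M.~Mihaila, and D.~Osin.
Conjugator length in finitely generated groups.
arXiv:2609.11880, 2026.

\bibitem[Gri80]{Gri}
R.~I. Grigorchuk.
On Burnside's problem on periodic groups.
\emph{Funct. Anal. Appl.}, 14:41--43, 1980.

\bibitem[GW00]{GrWi}
R.~I. Grigorchuk and J.~S. Wilson.
The conjugacy problem for certain branch groups.
\emph{Proc. Steklov Inst. Math.}, 231:204--219, 2000.

\bibitem[dlH00]{dlH}
P.~de~la Harpe.
\emph{Topics in Geometric Group Theory}.
University of Chicago Press, 2000.

\bibitem[Leo98]{Leo}
Yu.~G. Leonov.
The conjugacy problem in a class of $2$-groups.
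\emph{Mat. Zametki}, 64:573--583, 1998.

\bibitem[Lys85]{Lys}
I.~G. Lysenok.
A set of defining relations for the Grigorchuk group.
\emph{Mat. Zametki}, 38:503--516, 1985.

\bibitem[LMU10]{LMU}
I.~Lysenok, A.~Myasnikov, and A.~Ushakov.
The conjugacy problem in the Grigorchuk group is polynomial time decidable.
\emph{Groups Geom. Dyn.}, 4:813--833, 2010.

\bibitem[MSU20]{MSU}
M.~Modi, M.~Seedhom, and A.~Ushakov.
Linear time algorithm for the conjugacy problem in the first Grigorchuk group.
arXiv:2011.04028, 2020.

\bibitem[Roz98]{Roz}
A.~V. Rozhkov.
The conjugacy problem in an automorphism group of an infinite tree.
\emph{Mat. Zametki}, 64:592--597, 1998.

\bibitem[Tao13]{Tao}
J.~Tao.
Linearly bounded conjugator property for mapping class groups.
\emph{Geom. Funct. Anal.}, 23:415--466, 2013.

\bibitem[Van26]{Van}
L.~Vandeputte.
The spectrum of conjugator length functions.
arXiv:2609.09968, 2026.

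\end{thebibliography}

\end{document}
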